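\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\head}{\operatorname{head}}

\title{A Short Proof of the Reconfigurability\\ of the Union of Arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An arborescence is a spanning tree of a digraph that is directed away from a root.
Kobayashi, Mahara, and Schwarcz (2023) proved that any two unions of $k$ arc-disjoint arborescences with a common root are connected by exchanges of single arcs, and that the exchanges can be found in polynomial time.
In this paper, we give a short proof of their theorem, based on Edmonds' theorem on disjoint arborescences and one application of the submodular inequality.
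By a separate argument, we show that $2p-\lceil p/k\rceil$ exchanges suffice when $p$ arcs have to be replaced, and that this bound is best possible for all $p$ and $k$.
\end{abstract}

\section{Introduction}

\subsection{Reconfigurability of Arborescence Packings}

Any two bases of a matroid are connected by a sequence of bases in which each step exchanges one element for another.
For common bases of two matroids this can fail, as the two perfect matchings of an even cycle show.
It is therefore of interest to identify the families of common bases that are connected in this sense.

Arborescence packings form such a family.
Let $D=(V,A)$ be a digraph with a root $r\in V$.
An \emph{$r$-arborescence} is the arc set of a spanning tree of $D$ directed away from $r$.
We write $\mathcal{F}_{k,r}$ for the family of unions of $k$ arc-disjoint $r$-arborescences, and call its members \emph{feasible}.
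A \emph{reconfiguration sequence} of \emph{length} $\ell$ from $S$ to $T$ is a sequence $S=T_0,T_1,\dots,T_\ell=T$ of feasible sets, each obtained from the preceding one by an \emph{exchange}, that is, by deleting one arc and adding another.
Kobayashi, Mahara, and Schwarcz~\cite{KMS} showed that such a sequence always exists.

\subsection{Our Results}

Our main contribution is a short proof of their theorem, which is the following.

\begin{theorem}[Kobayashi, Mahara, and Schwarcz~\cite{KMS}]
\label{thm:main}
For every digraph $D=(V,A)$, root $r\in V$, positive integer $k$, and $S,T\in\mathcal{F}_{k,r}$, a reconfiguration sequence from $S$ to $T$ exists and can be computed in polynomial time.
\end{theorem}

The proof in~\cite{KMS} assigns a minimal tight set to each arc of $T\setminus S$, builds an auxiliary digraph from these sets, and follows how the sets and a shortest dicycle change under an exchange.
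This takes eleven lemmas.
Our proof, given in full in Section~\ref{sec:main}, chooses one vertex set and applies one submodular inequality to it.
It needs no auxiliary digraph and no structure theory of tight sets.
Like the original proof, it relies on Edmonds' theorem.

We also determine the worst-case length of a shortest sequence.
Let $p=|S\setminus T|$.
An upper bound of $\sum_{i=1}^p\min\{i,k\}$ and examples requiring $3p/2$ exchanges were given in~\cite{KMS}, where closing the gap was left open.

\begin{theorem}
\label{thm:length}
For $S,T\in\mathcal{F}_{k,r}$ with $|S\setminus T|=p$, a reconfiguration sequence of length at most $2p-\lceil p/k\rceil$ can be computed in polynomial time.
For all positive integers $p$ and $k$, there is an instance with no shorter sequence.
\end{theorem}

Finally, let $\mathcal{F}_k$ be the family of unions of $k$ arc-disjoint arborescences whose roots are arbitrary.
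The reduction in~\cite{KMS} carries both results over to this family.

\begin{theorem}
\label{thm:roots}
Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:length} hold with $\mathcal{F}_k$ in place of $\mathcal{F}_{k,r}$.
\end{theorem}

\subsection{Related Work}

The case $k=1$ of Theorem~\ref{thm:main} appears in the work of Barahona and Pulleyblank~\cite{BP} and of Ito et al.~\cite{Ito}.
For general $k$, we know of no earlier proof other than that of~\cite{KMS}.
We share with it the basic move, in which an arc of $T\setminus S$ replaces an arc with the same head, possibly one that belongs to $T$ and has to be restored later.
Our way of uncrossing a violated set with an extremal one is in the spirit of Lov\'asz's proof~\cite{Lovasz} of Edmonds' theorem~\cite{Edmonds}.

A related question concerns the common bases of a matroid and its dual.
They are connected for graphic matroids, by a theorem of Farber, Richter, and Shank~\cite{FRS}, but Larson~\cite{Larson} recently found a binary matroid for which they are not.
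Komarath and Rahul~\cite{KR} gave a polynomial bound on the number of symmetric exchanges between two ordered partitions of a graph into $k$ spanning trees.
In that problem the individual trees are reconfigured, whereas here only their union matters.

\subsection{Overview}

To prove Theorem~\ref{thm:main}, we fix an arc $e\in S\setminus T$ and work only towards removing it.
Consider the vertices to which $S-e$ does not have $k$ arc-disjoint paths from $r$.
We take a maximal vertex set entered by fewer than $k$ arcs of $S-e$, and add an arc $f\in T\setminus S$ that enters it.
The key choice is the arc to delete: it is the arc with the same head as $f$ \emph{in the arborescence that contains $e$}.
The other $k-1$ arborescences are left intact, and this makes it easy to check that the head of $f$ now has $k$ paths avoiding $e$, while no vertex loses this property.
Hence $e$ is gone after fewer than $|V|$ exchanges.

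Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:length} and~\ref{thm:roots} are proved in Sections~\ref{sec:length} and~\ref{sec:roots}, neither of which is needed for Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} contains some remarks.

\section{Preliminaries}
\label{sec:prelim}

Parallel arcs are allowed. Loops lie in no arborescence, so we assume that there are none.
We write $F+f$ for $F\cup\{f\}$ and $F-e$ for $F\setminus\{e\}$, even if $e\notin F$.
An arc \emph{enters} $X\subseteq V$ if its head is in $X$ and its tail is not.
The number of arcs of $F\subseteq A$ entering $X$ is denoted by $\delta^-_F(X)$, and $\delta^-_F(v)$ stands for $\delta^-_F(\{v\})$.
This function is submodular:
\begin{equation}
\label{eq:submod}
\delta^-_F(X)+\delta^-_F(Y)\ \ge\ \delta^-_F(X\cap Y)+\delta^-_F(X\cup Y)\qquad (X,Y\subseteq V).
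\end{equation}

We call a nonempty set $X\subseteq V-r$ \emph{deficient for $F$} if $\delta^-_F(X)<k$, and write $W(F)$ for the union of all such sets.
A vertex $v\neq r$ is in $W(F)$ exactly when $(V,F)$ has an $r$--$v$ cut with fewer than $k$ arcs, so $W(F)$ can be computed in polynomial time.

\begin{theorem}[Edmonds~\cite{Edmonds}]
\label{thm:edmonds}
A set $F\subseteq A$ is feasible if and only if $\delta^-_F(r)=0$, $\delta^-_F(v)=k$ for all $v\in V-r$, and no set is deficient for $F$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

The theorem follows by repeated use of the next proposition.

\begin{proposition}
\label{prop:step}
Let $S$ and $T$ be feasible, and let $e\in S\setminus T$.
Then there are arcs $f\in T\setminus S$ and $g\in S$ such that $S'=S-g+f$ is feasible and $W(S'-e)\subsetneq W(S-e)$.
\end{proposition}

\subsection{A Maximal Deficient Set}

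Partition $S$ into $r$-arborescences $S_1,\dots,S_k$ with $e\in S_1$, and let $F=S-e$.
Since $\{\head(e)\}$ is deficient for $F$, there is an inclusionwise maximal deficient set $Y$ for $F$.
As $\delta^-_T(Y)\ge k>\delta^-_F(Y)$ and $e\notin T$, some arc $f\in T\setminus S$ enters $Y$.
Let $w=\head(f)$, and let $g$ be the arc of $S_1$ with head $w$, where possibly $g=e$.
Put $S'=S-g+f$ and $F'=S'-e$.

\begin{lemma}
\label{lem:key}
If $w\in X\subseteq V-r$, then $\delta^-_{F'}(X)\ge k$.
\end{lemma}

\begin{proof}
Each of $S_2,\dots,S_k$ is included in both $F$ and $F'$, and has an arc entering any nonempty subset of $V-r$.
The set $X\cap Y$ is also entered by $f$, so
\[
\delta^-_{F'}(X\cap Y)\ge k.
\]
This proves the lemma if $X\subseteq Y$, so suppose that $X\not\subseteq Y$.
Since $F'\subseteq F+f$ and $Y$ is deficient for $F$,
\[
\delta^-_{F'}(Y)\le k.
\]
At most $k-1$ arcs of $F$ enter $Y$, and $S_2,\dots,S_k$ account for all of them.
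Thus no arc of $S_1-e$ enters $Y$, so either $g=e$ or both ends of $g$ lie in $Y$.
In either case, every arc of $F$ entering $X\cup Y$ remains in $F'$.
By the maximality of $Y$,
\[
\delta^-_{F'}(X\cup Y)\ge\delta^-_F(X\cup Y)\ge k.
\]
Now~\eqref{eq:submod} gives $\delta^-_{F'}(X)\ge k+k-k=k$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemma~\ref{lem:key}, no set containing $w$ is deficient for $F'$ or for its superset $S'$.
A set avoiding $w$ is entered by neither $f$ nor $g$, so it is not deficient for $S'$, and it is deficient for $F'$ only if it is deficient for $F$.
Since $S'$ has the same indegrees as $S$, it is feasible by Theorem~\ref{thm:edmonds}.
Moreover, $W(F')\subseteq W(F)-w$, and $w\in Y\subseteq W(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $e\in S\setminus T$, and replace $S$ by the set $S'$ of Proposition~\ref{prop:step} for as long as $e\in S$.
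Each exchange shrinks $W(S-e)\subseteq V-r$, so $e$ is removed after at most $|V|-1$ exchanges.
Only arcs of $T$ are added, so $|S\setminus T|$ has decreased.
Repeating this, we reach $S\subseteq T$, and hence $S=T$, within $|A|\,|V|$ exchanges.
Each exchange can be found in polynomial time by trying all pairs $(f,g)$ and testing the conclusion of the proposition with minimum cut computations.
\end{proof}

\section{Tight Bound on the Sequence Length}
\label{sec:length}

In this section, we prove Theorem~\ref{thm:length}.
The argument does not use Section~\ref{sec:main}.
It starts from a shortest dicycle in an exchange digraph, as is standard for matroid intersection and as is done in~\cite{KMS}.
The new point is to make an exchange at each end of the sequence, deleting the same arc at both ends.

\subsection{Upper Bound}

Let $M$ be the matroid on $A$ whose independent sets are the unions of $k$ forests, with directions ignored.
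By the theorem of Nash-Williams~\cite{NW}, $F$ is independent if and only if $|F[X]|\le k(|X|-1)$ for all nonempty $X\subseteq V$, where $F[X]$ is the set of arcs of $F$ with both ends in $X$.
Feasible sets are bases of $M$.
Conversely, an independent set $F$ with indegree $0$ at $r$ and $k$ elsewhere is feasible by Theorem~\ref{thm:edmonds}, since $\delta^-_F(X)=k|X|-|F[X]|\ge k$ for nonempty $X\subseteq V-r$.

Let $S$ be feasible, and fix a partition of $S$ into $r$-arborescences $S_1,\dots,S_k$.
For $f\in A\setminus S$, let $C(f)$ be the unique circuit of $M$ in $S+f$.
The following fact is well known; see, e.g., \cite[Lemma~4]{KR} for $k=2$.

\begin{lemma}
\label{lem:path}
If $u$ and $v$ are ends of arcs of $C(f)$, then $C(f)$ includes the undirected $u$--$v$ path of every tree $S_j$.
\end{lemma}

\begin{proof}
Some nonempty $X\subseteq V$ induces more than $k(|X|-1)$ arcs of $C(f)$, and by the minimality of a circuit it induces all of them.
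The $k$ forests $C(f)\cap S_j$ on $X$ thus have at least $k(|X|-1)$ arcs in total, so each is a spanning tree on $X$.
\end{proof}

\begin{lemma}
\label{lem:twosided}
Let $T$ be feasible with $|S\setminus T|=p\ge1$.
There is a feasible set $R$ such that $q=|S\setminus R|$ satisfies $1\le q\le k$ and $|R\setminus T|=p-q$.
If $q\ge2$, then in addition there are feasible sets $S'$ and $R'$, obtained from $S$ and $R$ respectively by one exchange each, with $|S'\setminus R'|=q-1$.
\end{lemma}

\begin{proof}
As $S$ and $T$ have equal indegrees, $S\setminus T$ and $T\setminus S$ have the same set of heads.
Define a digraph on this set with an arc from $\head(f)$ to $\head(e)$ whenever $f\in T\setminus S$ and $e\in C(f)\setminus T$.
Every vertex has an outgoing arc, because no circuit is included in $T$.
Let $w_1,\dots,w_q$ be a shortest dicycle, possibly a loop, with indices taken modulo $q$.
Choose $f_i\in T\setminus S$ and $e_i\in S\setminus T$ with head $w_i$ so that $e_{i+1}\in C_i:=C(f_i)$ for all $i$.
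A shortest dicycle has no chord, so
\begin{equation}
\label{eq:chord}
e_j\in C_i\quad\text{if and only if}\quad j\equiv i+1 \pmod q.
\end{equation}
Let $R=(S\setminus\{e_1,\dots,e_q\})\cup\{f_1,\dots,f_q\}$.
By~\eqref{eq:chord}, $C_i\subseteq R+e_{i+1}$ for all $i$, so $R$ spans $S$ in $M$.
Since $R$ has the same size and indegrees as $S$, it is a basis and is feasible.
Clearly $|R\setminus T|=p-q$.
Note that $C_i$ is also the unique circuit in $R+e_{i+1}$.

We next show that $q\le k$.
Suppose that $e_a\in S_j$, and let $U$ consist of $w_a$ and its descendants in $S_j$.
If some $w_b$ is outside $U$, then for at least two indices $i$ exactly one of $w_i,w_{i+1}$ lies in $U$.
For both indices, Lemma~\ref{lem:path} gives $e_a\in C_i$, contrary to~\eqref{eq:chord}.
Hence $w_a$ is an ancestor in $S_j$ of every other $w_b$.
This can hold for only one index $a$, so each $S_j$ contains at most one of $e_1,\dots,e_q$, and $q\le k$.

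Finally, let $q\ge2$.
Among $w_1,\dots,w_q$, let $w_i$ be farthest from $r$ in $S_1$, and let $g$ be the arc of $S_1$ with head $w_i$.
Neither $w_{i-1}$ nor $w_{i+1}$ is a descendant of $w_i$, so $g\in C_{i-1}\cap C_i$ by Lemma~\ref{lem:path}.
In particular, $g\ne e_i$ by~\eqref{eq:chord}, and so $g\in S\cap R$.
Therefore $S'=S-g+f_i$ and $R'=R-g+e_i$ are bases with unchanged indegrees.
They are feasible, and $S'\setminus R'=\{e_1,\dots,e_q\}-e_i$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:length}]
We use induction on $p$, the case $p=0$ being trivial.
Take $R$ and $q$ from Lemma~\ref{lem:twosided}.
Then $S$ can be transformed into $R$ by at most $2q-1$ exchanges.
This is clear for $q=1$, and for $q\ge2$ the induction hypothesis joins $S'$ to $R'$ by at most $2(q-1)-1$ exchanges.
Applying the hypothesis also to $R$ and $T$, and using $q\le k$, we obtain a sequence of length at most
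\[
(2q-1)+2(p-q)-\left\lceil\frac{p-q}{k}\right\rceil\ \le\ 2p-\left\lceil\frac pk\right\rceil .
\]
The recursion invokes the lemma at most $p$ times.
Each invocation takes polynomial time, since one can test independence in $M$ and partition a feasible set into arborescences in polynomial time; see~\cite[Chapters~42 and~53]{Schrijver}.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:length}]
We first treat $p=q$ with $1\le q\le k$.
Take vertices $r$, $c$, $x_1,\dots,x_q$, and $w_1,\dots,w_q$, with indices modulo $q$.
Let $B$ consist of $k-q$ copies of $(r,c)$ and, for each $i$, the arcs $(r,x_i)$ and $(w_i,c)$ and $k-1$ copies of each of $(c,x_i)$ and $(c,w_i)$.
Add arcs $e_i=(x_{i-1},w_i)$ and $f_i=(x_i,w_i)$, and let
\[
S=B\cup\{e_1,\dots,e_q\},\qquad T=B\cup\{f_1,\dots,f_q\}.
\]
The set $S$ includes $k$ internally disjoint $r$--$c$ paths, and each $x_i$ and $w_i$ lies on exactly one of them.
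Extending each path by arcs from $c$ to the vertices it misses partitions $S$ into $k$ arborescences.
Thus $S$ is feasible, and so is $T$ for the same reason.

Any feasible set includes $k$ arc-disjoint $r$--$c$ paths, which must use all arcs leaving $r$ and all arcs entering $c$.
It therefore includes a perfect matching between the $x_i$ and the $w_i$, that is, it contains all the $e_i$ or all the $f_i$.
In a reconfiguration sequence from $S$ to $T$, let $T_j$ be the first set containing all the $f_i$.
Then $j\ge q$.
Since $T_{j-1}$ contains all the $e_i$, at least $q-1$ of them remain in $T_j$ and must be deleted later.
The length is thus at least $2q-1$.

For general $p$, write $p=q_1+\dots+q_m$ with $m=\lceil p/k\rceil$ and $1\le q_h\le k$.
Take the instances for $q_1,\dots,q_m$ and identify their roots.
A set is feasible exactly when its part in each instance is feasible.
An exchange involves two arcs with the same head, so it affects only one part.
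Hence at least $\sum_{h}(2q_h-1)=2p-m$ exchanges are needed.
\end{proof}

\section{Extension to Arbitrary Roots}
\label{sec:roots}

For completeness, we give the reduction of~\cite[Section~5]{KMS}, expressed in terms of the matroid $M$.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
A set $F$ belongs to $\mathcal{F}_k$ if and only if it is independent in $M$, has $k(|V|-1)$ arcs, and has all indegrees at most $k$.
Necessity is clear.
For sufficiency, add a new root $\widehat r$ and a set $Q$ consisting of $k-\delta^-_F(v)$ arcs from $\widehat r$ to each $v\in V$, so that $|Q|=k$.
For nonempty $X\subseteq V$ we have $\delta^-_{F\cup Q}(X)=k|X|-|F[X]|\ge k$.
By Theorem~\ref{thm:edmonds}, $F\cup Q$ splits into $k$ $\widehat r$-arborescences.
Each of them uses exactly one arc of $Q$, so $F\in\mathcal{F}_k$.

Let $S,T\in\mathcal{F}_k$, which are then bases of $M$.
If $\delta^-_S(v)<\delta^-_T(v)$ for some $v$, choose $f\in T\setminus S$ with head $v$ and an arc $e\notin T$ of the circuit in $S+f$.
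By the above characterization $S-e+f\in\mathcal{F}_k$, and this exchange decreases $|S\setminus T|$ by one.
Repeating this, we may assume that $S$ and $T$ have equal indegrees, and hence define the same set $Q$.

In the digraph $(V+\widehat r,A\cup Q)$, any $k$ arc-disjoint $\widehat r$-arborescences use exactly one arc of $Q$ each.
Deleting $Q$ from a reconfiguration sequence between $S\cup Q$ and $T\cup Q$ therefore gives a sequence in $\mathcal{F}_k$.
All steps take polynomial time.
The bound on the length is preserved, because $2p-\lceil p/k\rceil$ drops by at least one when $p$ does.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

In this paper, we derived the theorem of Kobayashi, Mahara, and Schwarcz from a single exchange rule, and determined the worst-case number of exchanges in terms of $k$ and $|S\setminus T|$.
The sequences we construct need not be shortest for a given pair $S,T$.
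The question from~\cite{KMS} of whether a shortest one can be computed in polynomial time is not settled here.

\begin{thebibliography}{99}

\bibitem{BP}
F.~Barahona and W.~R. Pulleyblank.
Exact arborescences, matchings and cycles.
\emph{Discrete Applied Mathematics}, 16:91--99, 1987.

\bibitem{Edmonds}
J.~Edmonds.
Edge-disjoint branchings.
In R.~Rustin, editor, \emph{Combinatorial Algorithms}, pages 91--96, 1973.

\bibitem{FRS}
M.~Farber, B.~Richter, and H.~Shank.
Edge-disjoint spanning trees: a connectedness theorem.
\emph{Journal of Graph Theory}, 9:319--324, 1985.

\bibitem{Ito}
T.~Ito, Y.~Iwamasa, Y.~Kobayashi, Y.~Nakahata, Y.~Otachi, and K.~Wasa.
Reconfiguring (non-spanning) arborescences.
\emph{Theoretical Computer Science}, 943:131--141, 2023.

\bibitem{KMS}
Y.~Kobayashi, R.~Mahara, and T.~Schwarcz.
Reconfiguration of the union of arborescences.
In \emph{ISAAC 2023}, volume 283 of \emph{LIPIcs}, pages 48:1--48:14, 2023.
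References are to the full version, arXiv:2304.13217.

\bibitem{KR}
B.~Komarath and C.~S. Rahul.
Polynomial exchange distance of basis sequences in graphic matroids.
arXiv:2612.14264, 2026.

\bibitem{Larson}
M.~Larson.
Counterexamples to two conjectures about matroids.
arXiv:2607.02208, 2026.

\bibitem{Lovasz}
L.~Lov\'asz.
On two minimax theorems in graph.
\emph{Journal of Combinatorial Theory, Series B}, 21:96--103, 1976.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
\emph{Journal of the London Mathematical Society}, 39:12, 1964.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
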